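# A short bijective proof of the queue inversion formula for modified Macdonald polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayyer, Mandelshtam and Martin proved that the modified Macdonald polynomial is the generating function of fillings by major index and queue inversions. We give a short proof for all partitions. Starting from the classical Haglund–Haiman–Loehr formula, we convert inversions into queue inversions one pair of columns at a time. Every step uses the same involution on pairs of sequences, whatever the heights of the columns. We also obtain the refinement by row contents, first proved by Jin and Lin.

## 1. Introduction

### The theorem

Write $[P]=1$ if the statement $P$ holds and $[P]=0$ otherwise. Let $\lambda=(\lambda_1\ge\dots\ge\lambda_k)$ be a partition. Its diagram consists of the cells $(r,i)$ with $1\le i\le k$ and $1\le r\le\lambda_i$. Here $i$ is the column and $r$ is the row, counted from the bottom.

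A *filling* $\sigma$ assigns a positive integer to each cell, and $x^\sigma=\prod_{(r,i)}x_{\sigma(r,i)}$. We use the boundary values $\sigma(0,i)=\infty$ and $\sigma(\lambda_i+1,i)=0$.

A cell $(r,i)$ is a *descent* if $\sigma(r,i)>\sigma(r-1,i)$. The *major index* $\operatorname{maj}(\sigma)$ is the sum of $\lambda_i-r+1$ over all descents $(r,i)$. Equivalently,

$$
\operatorname{maj}(\sigma)=\sum_{i=1}^k\sum_{s=1}^{\lambda_i}D_i(s),
\qquad\text{where}\quad
D_i(s)=\sum_{r=1}^{s}[\sigma(r,i)>\sigma(r-1,i)]\quad(s\le\lambda_i+1).
\tag{1}
$$

Let $Q(a,b,c)=1$ if $a<b<c$, or $b<c<a$, or $c<a<b$, or $a=b\ne c$. Let $Q(a,b,c)=0$ otherwise. Equivalently,

$$
Q(a,b,c)=[a>c]+[c>b]-[a>b].
\tag{2}
$$

For columns $i<j$, put

$$
\begin{aligned}
\operatorname{inv}_{ij}(\sigma)&=\sum_{r=1}^{\lambda_j}Q\big(\sigma(r,i),\,\sigma(r-1,i),\,\sigma(r,j)\big),\\
\operatorname{quinv}_{ij}(\sigma)&=\sum_{r=1}^{\lambda_j}Q\big(\sigma(r+1,i),\,\sigma(r,i),\,\sigma(r,j)\big).
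\end{aligned}
$$

The numbers of *inversions* and *queue inversions* are $\operatorname{inv}=\sum_{i<j}\operatorname{inv}_{ij}$ and $\operatorname{quinv}=\sum_{i<j}\operatorname{quinv}_{ij}$. These are the statistics of [AMM], with the boundary values accounting for the degenerate triples. (Display (2.1) in the arXiv text of [AMM] misprints $c<a<b$ as $c<b<a$. The definition and examples there agree with ours.)

**Theorem 1** (Ayyer–Mandelshtam–Martin). *For every partition $\lambda$,*

$$
\widetilde H_\lambda(X;q,t)=\sum_\sigma x^\sigma q^{\operatorname{maj}(\sigma)}t^{\operatorname{quinv}(\sigma)}.
$$

We use one outside result, the 2005 formula of Haglund, Haiman and Loehr [HHL, Theorem 2.2]. In the present conventions it reads

$$
\widetilde H_\lambda(X;q,t)=\sum_\sigma x^\sigma q^{\operatorname{maj}(\sigma)}t^{\operatorname{inv}(\sigma)}.
\tag{3}
$$

Theorem 1 follows at once from (3) and the next theorem, which we prove from the definitions.

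**Theorem 2.** *There is an explicit bijection $\Phi$ on the fillings of $\lambda$ which only permutes entries within rows and satisfies*

$$
\operatorname{maj}(\Phi\sigma)=\operatorname{maj}(\sigma),\qquad
\operatorname{quinv}(\Phi\sigma)=\operatorname{inv}(\sigma).
$$

### Previous proofs

Theorem 1 was conjectured by Corteel, Haglund, Mandelshtam, Mason and Williams [CHMMW]. I know of two earlier proofs.

1. Ayyer, Mandelshtam and Martin [AMM] verify the axioms that characterize $\widetilde H_\lambda$, following the proof of (3). That method breaks down when two columns have equal height. Their Sections 7–9 repair it using flip operators on signed fillings, distinguished reduced words and several $q$-series identities. Loehr [L] later proved those identities bijectively.

2. Theorem 2 was conjectured in [AMM] and proved by Jin and Lin [JL]. With (3), this gives a second proof of Theorem 1. Jin and Lin cut the diagram into rectangles and compose two bijections, the second correcting an error term left by the first. Both are built from a further involution, which rests on a case analysis of flip operators and descent patterns.

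The $q$-Whittaker and Hall–Littlewood cases are also treated in [R] and [B].

### What is new

The statements above are known. The contribution is the proof, which has two ingredients.

* Lemma 3 gives a single involution, defined by comparing two signs and verified by two linear identities. It treats equal heights, unequal heights and repeated entries alike.
* Applied to the pairs of columns in lexicographic order, this involution turns $\operatorname{inv}$ into $\operatorname{quinv}$ with no error term.

There is no decomposition into rectangles, no table of relative orders and no $q$-series. Sections 2 and 3 are the whole proof. The appendix recalls the short classical proof of (3), so that the argument can be followed from the same starting point as [AMM].

Two ideas come from earlier work. Swapping two columns along a run of rows is the flip of Loehr and Niese [LN], also used in [AMM] and [JL]. Passing one column across another by a two-column bijection appears, for columns of unequal height, in Kim, Lee and Oh [KLO] and in Dantas e Moura and Mandelshtam [DM]. Lemma 3 is a relative of those bijections and of the equal-height involution in [JL]. We use no result from these papers.

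## 2. An involution on pairs of sequences

Consider pairs of sequences $a=(a_0,\dots,a_n)$ and $b=(b_0,\dots,b_n)$ in a totally ordered set, with

$$a_0=b_0\qquad\text{and}\qquad a_n=b_n.$$

A *swap at $r$* exchanges $a_r$ and $b_r$. Define

$$
D(a)=\sum_{r=1}^n[a_r>a_{r-1}],\qquad
A(a,b)=\sum_{r=1}^n\big([a_r>b_r]+[b_r>a_{r-1}]\big),
$$

and put $p_r=[a_r>a_{r-1}]+[b_r>b_{r-1}]$ for $1\le r\le n$.

**Lemma 3.** *There is an involution on such pairs, acting by swaps at some of the positions $1,\dots,n-1$, which preserves $D(a)$ and every $p_r$, and interchanges the values of $A(a,b)$ and $A(b,a)$.*

*Proof.* **Blocks.** Put $p'_r=[a_r>b_{r-1}]+[b_r>a_{r-1}]$. A swap at $r-1$ or at $r$ interchanges $p_r$ and $p'_r$.

Call the positions $r-1$ and $r$ *linked* if $p_r\ne p'_r$. Swaps do not affect links. A position with $a_r=b_r$ has no links, since a swap there changes nothing. The remaining positions lie in $\{1,\dots,n-1\}$. They split into maximal intervals of consecutively linked positions, possibly singletons, which we call *blocks*.

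Swapping at all positions of a block preserves every $p_r$ and $p'_r$. Indeed, these two numbers are interchanged twice if both $r-1$ and $r$ lie in the block, and they are equal if exactly one does. Hence swapping a block also preserves

$$
D(a)+D(b)=\sum_{r=1}^n p_r
\qquad\text{and}\qquad
A(a,b)+A(b,a)=\sum_{r=1}^n\big([a_r\ne b_r]+p'_r\big).
\tag{4}
$$

We cannot have $(p_r,p'_r)=(2,0)$, since this would give $a_r>a_{r-1}\ge b_r>b_{r-1}\ge a_r$. By a swap, $(0,2)$ is impossible too. So $r-1$ and $r$ are linked exactly when $p_r+p'_r$ is odd.

**Two identities.** We now compute the differences corresponding to the sums (4). Let $\varepsilon_r=[a_r>b_r]-[b_r>a_r]$, and for $1\le r\le n$ let

$$
\begin{aligned}
u_r&=\big([a_r>a_{r-1}]-[b_r>a_{r-1}]\big)+\big([a_r>b_{r-1}]-[b_r>b_{r-1}]\big),\\
v_r&=\big([a_r>b_{r-1}]-[a_r>a_{r-1}]\big)+\big([b_r>b_{r-1}]-[b_r>a_{r-1}]\big).
\end{aligned}
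$$

Each parenthesis in $u_r$ equals $0$ or $\varepsilon_r$. Each parenthesis in $v_r$ equals $0$ or $\varepsilon_{r-1}$. In particular $u_n=v_1=0$. Moreover,

$$
u_r-v_r=2[a_r>a_{r-1}]-2[b_r>b_{r-1}],\qquad
u_r+v_r=2[a_r>b_{r-1}]-2[b_r>a_{r-1}].
$$

For $0<r<n$, set

$$\alpha_r=u_r-\varepsilon_r,\qquad \beta_r=v_{r+1}-\varepsilon_r.$$

Summing over $r$ gives

$$
2\big(D(a)-D(b)\big)=\sum_{r=1}^{n-1}(\alpha_r-\beta_r),\qquad
2\big(A(b,a)-A(a,b)\big)=\sum_{r=1}^{n-1}(\alpha_r+\beta_r).
\tag{5}
$$

A swap at $r$ negates $\varepsilon_r$, $u_r$ and $v_{r+1}$, and fixes all the other $\varepsilon$'s, $u$'s and $v$'s. So it negates $\alpha_r$ and $\beta_r$ and fixes the other $\alpha$'s and $\beta$'s.

If $a_r=b_r$, then $\alpha_r=\beta_r=0$. Suppose $a_r\ne b_r$. Then $\alpha_r\in\{0,\pm1\}$, and $\alpha_r=0$ exactly when $u_r$ is odd. Since $u_r\equiv v_r\equiv p_r+p'_r\pmod 2$, this means that $r$ is linked to $r-1$. Likewise $\beta_r\in\{0,\pm1\}$, and $\beta_r=0$ exactly when $r$ is linked to $r+1$.

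Thus a block $\{r,\dots,s\}$ carries exactly two nonzero terms, the signs $\alpha_r$ and $\beta_s$. It contributes $\alpha_r-\beta_s$ to the first sum in (5) and $\alpha_r+\beta_s$ to the second.

**The involution.** *Swap every block $\{r,\dots,s\}$ for which $\alpha_r=\beta_s$.*

This map is an involution, because the blocks do not change and both signs of a swapped block are negated. A swapped block contributes $0$ to the first sum in (5), so that sum is preserved. An unswapped block contributes $0$ to the second sum, so that sum is negated. Since the sums (4) are preserved, $D(a)$ is preserved and the values of $A(a,b)$ and $A(b,a)$ are interchanged. ∎

## 3. Proof of Theorems 1 and 2

Order the pairs $(i,j)$ with $i<j$ lexicographically, and put

$$
R_{ij}=\sum_{(l,m)<(i,j)}\operatorname{quinv}_{lm}+\sum_{(l,m)>(i,j)}\operatorname{inv}_{lm}.
$$

**Lemma 4.** *For each $i<j$ there is an involution $\phi_{ij}$ on fillings which only permutes entries within rows, preserves $\operatorname{maj}$ and $R_{ij}$, and satisfies $\operatorname{quinv}_{ij}(\phi_{ij}\sigma)=\operatorname{inv}_{ij}(\sigma)$.*

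*Proof.* Let $h=\lambda_j$ and $n=h+1$. Put

$$
a_r=\sigma(r,i)\quad(0\le r\le\lambda_i+1),\qquad
b_r=\sigma(r,j)\quad(0\le r\le h),\qquad b_n=a_n.
$$

Apply Lemma 3 to $a=(a_0,\dots,a_n)$ and $b=(b_0,\dots,b_n)$, and make the same swaps between columns $i$ and $j$ of $\sigma$. Only rows $1,\dots,h$ are affected, so this defines an involution $\phi_{ij}$ on fillings.

**The pair $(i,j)$.** Since $a_n=b_n$ and $a_0=b_0$, we have $Q(a_n,a_{n-1},b_n)=Q(a_1,a_0,b_0)=0$. So (2) gives

$$
\begin{aligned}
\operatorname{inv}_{ij}&=\sum_{r=1}^nQ(a_r,a_{r-1},b_r)=A(a,b)-D(a),\\
\operatorname{quinv}_{ij}&=\sum_{r=1}^nQ(a_r,a_{r-1},b_{r-1})=A(b,a)-D(a).
\end{aligned}
$$

By Lemma 3, $\phi_{ij}$ interchanges these two values.

**The major index.** For $s\le h$ we have $D_i(s)+D_j(s)=p_1+\dots+p_s$. Also $D_i(h+1)=D(a)$, and no entry above row $h$ moves. Therefore $\phi_{ij}$ preserves

$$
D_i(s)+D_j(s)\quad\text{for }s\le h,
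\qquad\text{and}\qquad
D_i(s)\quad\text{for }h<s\le\lambda_i+1.
\tag{6}
$$

By (1), it preserves $\operatorname{maj}$.

**The other pairs.** Terms of $R_{ij}$ involving neither column $i$ nor column $j$ are unchanged. Fix a third column $m$ and write $c_r=\sigma(r,m)$. We add the two terms of $R_{ij}$ that pair $m$ with $i$ and with $j$.

If $m<i$, they give

$$
\operatorname{quinv}_{mi}+\operatorname{quinv}_{mj}
=\sum_{r=1}^{\lambda_i}Q(c_{r+1},c_r,a_r)+\sum_{r=1}^{h}Q(c_{r+1},c_r,b_r).
$$

If $i<m<j$, then $h\le\lambda_m\le\lambda_i$. Put $f_r(z)=[c_r>z]+[z>c_{r-1}]$. Using (2) and the boundary values $a_0=c_0=\infty$ and $c_{\lambda_m+1}=0$, we get

$$
\operatorname{quinv}_{im}+\operatorname{inv}_{mj}
=\sum_{r=1}^{\lambda_m+1}f_r(a_r)+\sum_{r=1}^{h}f_r(b_r)-D_i(\lambda_m+1)-D_m(h).
$$

If $j<m$, then $\lambda_m\le h$, and (2) gives

$$
\begin{aligned}
\operatorname{inv}_{im}+\operatorname{inv}_{jm}
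={}&\sum_{r=1}^{\lambda_m}\big([a_r>c_r]+[b_r>c_r]+[c_r>a_{r-1}]+[c_r>b_{r-1}]\big)\\
&-\big(D_i(\lambda_m)+D_j(\lambda_m)\big).
\end{aligned}
$$

In each formula, the part involving the $D$'s is preserved, by (6) and because column $m$ is untouched. The rest is symmetric in $a_r$ and $b_r$ for each $1\le r\le h$, so it is preserved too. Hence $\phi_{ij}$ preserves $R_{ij}$. ∎

*Proof of Theorem 2.* If $k\le 1$, take the identity map. Otherwise let $\Phi$ apply

$$\phi_{12},\ \phi_{13},\ \dots,\ \phi_{1k},\ \phi_{23},\ \dots,\ \phi_{k-1,k}$$

in this order. By Lemma 4, $\Phi$ is a bijection that preserves $\operatorname{maj}$ and the multiset of entries in each row.

The step $\phi_{ij}$ carries the statistic $R_{ij}+\operatorname{inv}_{ij}$ to $R_{ij}+\operatorname{quinv}_{ij}$. The latter equals $R_{i'j'}+\operatorname{inv}_{i'j'}$ for the next pair $(i',j')$. The first statistic in this chain is $\operatorname{inv}$ and the last is $\operatorname{quinv}$. So $\operatorname{quinv}(\Phi\sigma)=\operatorname{inv}(\sigma)$. ∎

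*Proof of Theorem 1.* By Theorem 2, the term of $\sigma$ in (3) equals the term of $\Phi\sigma$ in Theorem 1. ∎

**Example.** For $\lambda=(3,2,2)$,

$$
\begin{matrix}5&&\\3&7&4\\6&2&8\end{matrix}
\quad\xrightarrow{\ \phi_{12}\ }\quad
\begin{matrix}5&&\\7&3&4\\2&6&8\end{matrix}
\quad\xrightarrow{\ \phi_{13}\ }\quad
\begin{matrix}5&&\\7&3&4\\2&6&8\end{matrix}
\quad\xrightarrow{\ \phi_{23}\ }\quad
\begin{matrix}5&&\\7&4&3\\2&8&6\end{matrix}
$$

In the first step, $a=(\infty,6,3,5)$ and $b=(\infty,2,7,5)$. The only block is $\{1,2\}$, and it is swapped because $\alpha_1=\beta_2=-1$. In the other two steps the blocks are $\{1\}$ and $\{2\}$. Neither is swapped in the second step, and both are swapped in the third. All four fillings have $\operatorname{maj}=2$. The first has $\operatorname{inv}=3$ and the last has $\operatorname{quinv}=3$.

## Appendix. The classical proof of (3)

This is the argument of [HHL]. It is not new, and a reader who accepts (3) can skip it. Columns of equal height cause no difficulty here.

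The polynomial $\widetilde H_\lambda$ is the unique symmetric function $F$ such that the coefficient of $x_1^{|\lambda|}$ in $F$ is $1$ and

$$
F[X(t-1)]\in\operatorname{span}\{m_\mu:\mu\le\lambda\},\qquad
F[X(q-1)]\in\operatorname{span}\{m_\mu:\mu\le\lambda'\}.
$$

Here $\le$ is dominance order; see [H, Proposition 2.6] and [HHL]. Let $C$ be the right side of (3). It has the correct normalization, since a constant filling has $\operatorname{inv}=\operatorname{maj}=0$.

Read the rows from top to bottom, each from left to right. For a cell $u$ read before a cell $v$, put $I(u,v)=[\sigma(u)>\sigma(v)]$. Say that $u$ *attacks* $v$ if $v$ is to the right of $u$ in the same row, or strictly to the left of $u$ in the row just below. Let $u^-$ be the cell just below $u$. Let $\operatorname{arm}(u)$ count the cells to the right of $u$ in its row, and $\operatorname{leg}(u)$ the cells above $u$ in its column. By (2) and the definition of $\operatorname{maj}$,

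$$
\operatorname{inv}=\sum_{u\text{ attacks }v}I(u,v)-\sum_u\operatorname{arm}(u)\,I(u,u^-),\qquad
\operatorname{maj}=\sum_u(\operatorname{leg}(u)+1)\,I(u,u^-),
\tag{7}
$$

where the sums involving $u^-$ omit the bottom row.

We use two standard tools, both of which [AMM] also quotes.

* **Symmetry of LLT polynomials** ([LLT]; an elementary proof is in [HHL, §10]). The sum of $x^\sigma t^{\sum_{u\text{ attacks }v}I(u,v)}$ over the fillings with a fixed descent set is symmetric. By (7), $C$ is therefore symmetric.

* **Superization** ([HHLRU, Corollary 2.4.3], applied as in [HHL, §4]). Totally order the letters $1,\bar1,2,\bar2,\dots$ in any way. For fillings by these letters, let $I(u,v)=1$ if $\sigma(u)>\sigma(v)$ or if both are the same barred letter, and let $I(u,v)=0$ otherwise. Define $\operatorname{inv}$ and $\operatorname{maj}$ by (7), and let $|\sigma|$ be $\sigma$ with the bars removed. Since $C$ is symmetric,
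$$
C[X(z-1)]=\sum_\sigma z^{\#\text{unbarred}}(-1)^{\#\text{barred}}\,q^{\operatorname{maj}(\sigma)}t^{\operatorname{inv}(\sigma)}x^{|\sigma|}.
$$

For $z=t$ and for $z=q$, we cancel terms by toggling the bar on a cell $u$ that depends only on $|\sigma|$.

**The case $z=t$.** Use the order $1<\bar1<2<\bar2<\cdots$. Barring a cell $u$ changes $I(u,v)$ from $0$ to $1$ for each later $v$ with the same absolute value, and changes no other value of $I$.

Suppose some cell attacks a cell with the same absolute value, and let $u$ be the last cell that does so. Consider the cells attacked by $u$, together with $u^-$ if it exists. They all come after $u$, and of any two of them the earlier attacks the later. So exactly one of them has absolute value $|\sigma(u)|$, and it is not $u^-$. Barring $u$ therefore raises $\operatorname{inv}$ by $1$ and preserves $\operatorname{maj}$, and the two terms cancel.

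In a surviving filling, no row repeats an absolute value. So for each $s$, at most $\lambda_1+\dots+\lambda_s$ entries have absolute value at most $s$. Hence only $m_\mu$ with $\mu\le\lambda$ occur.

**The case $z=q$.** Use the order $1<2<\cdots<\bar2<\bar1$. Suppose some entry has absolute value smaller than its row index, and let $e$ be the least such absolute value. Let $u$ be the first cell with absolute value $e$. It lies in a row $r>e$.

All entries in rows $r-1$ and above have absolute value at least $e$, and those before $u$ have absolute value greater than $e$. So barring $u$ changes $I(v,u)$ from $1$ to $0$ for every earlier $v$. It changes $I(u,v)$ from $0$ to $1$ for every later $v$ in rows $r$ and $r-1$.

Since $r\ge2$, every term $Q$ of $\operatorname{inv}$ that involves $u$ has the form $I(v_1,v_2)+I(v_2,v_3)-I(v_1,v_3)$, where $v_1,v_2,v_3$ are in reading order and lie in two adjacent rows. Such a term is unchanged, whichever of the three cells is $u$. Meanwhile $u$ becomes a descent, and the cell above it, if any, ceases to be one. So $\operatorname{maj}$ rises by $1$, and again the two terms cancel.

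In a surviving filling, the entries of absolute value at most $s$ lie in the lowest $s$ rows. Hence only $m_\mu$ with $\mu\le\lambda'$ occur. This proves (3). ∎

## References

[AMM] A. Ayyer, O. Mandelshtam and J. B. Martin, *Modified Macdonald polynomials and the multispecies zero-range process: I*, Algebr. Comb. 6 (2023), 243–284; arXiv:2011.06117.

[B] A. Bhattacharya, *Equating Inv-Quinv formulas for the q-Whittaker and modified Hall–Littlewood functions*, Electron. J. Combin. 32(4) (2025), P4.34.

[CHMMW] S. Corteel, J. Haglund, O. Mandelshtam, S. Mason and L. Williams, *Compact formulas for Macdonald polynomials and quasisymmetric Macdonald polynomials*, Selecta Math. 28 (2022).

[DM] G. Z. Dantas e Moura and O. Mandelshtam, *Shape changing identities for permuted-basement nonsymmetric Macdonald polynomials*, arXiv:2606.02395.

[H] M. Haiman, *Macdonald polynomials and geometry*, in New Perspectives in Algebraic Combinatorics, MSRI Publ. 38 (1999), 207–254.

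[HHL] J. Haglund, M. Haiman and N. Loehr, *A combinatorial formula for Macdonald polynomials*, J. Amer. Math. Soc. 18 (2005), 735–761.

[HHLRU] J. Haglund, M. Haiman, N. Loehr, J. B. Remmel and A. Ulyanov, *A combinatorial formula for the character of the diagonal coinvariants*, Duke Math. J. 126 (2005), 195–232.

[JL] E. Y. Jin and X. Lin, *Modified Macdonald polynomials and μ-Mahonian statistics*, arXiv:2407.14099; extended abstract in Sém. Lothar. Combin. 93B (2025), Article 127.

[KLO] D. Kim, S. J. Lee and J. Oh, *Toward Butler's conjecture*, arXiv:2212.09419.

[L] N. A. Loehr, *Bijective proofs of some coinversion identities related to Macdonald polynomials*, arXiv:2210.11286.

[LLT] A. Lascoux, B. Leclerc and J.-Y. Thibon, *Ribbon tableaux, Hall–Littlewood functions, quantum affine algebras, and unipotent varieties*, J. Math. Phys. 38 (1997), 1041–1068.

[LN] N. A. Loehr and E. Niese, *A bijective proof of a factorization formula for specialized Macdonald polynomials*, Ann. Comb. 16 (2012), 815–828.

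[R] T. V. Ratheesh, *Bijections between different combinatorial models for q-Whittaker and modified Hall–Littlewood polynomials*, arXiv:2401.07481.
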